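\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}

\title[Boundary reactions through level sets]{Stable solutions for boundary reactions: a short proof through level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e, C\'onsul, and Kurzke proved that, in a smooth simply connected planar domain, each isolated local minimizer of a renormalized energy gives rise to nonconstant stable solutions of a bistable boundary reaction problem. We give a short and elementary proof of their theorem, and of the energy expansion behind it, by writing the energy as an integral over pairs of level sets. No layer solution, blow-up, Poho\v{z}aev identity, or covering argument is needed.

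The proof also applies to convex polygons. As a consequence, every convex polygon with $N\ge4$ sides carries at least $N(N-3)$ nonconstant stable solutions when the reaction is strong enough.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling how stable solutions are found when the reaction acts inside the domain. We then pass to our subject, which is reactions on the boundary of a planar domain.

\subsection{Interior reactions}

By a theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}, a stable solution of $-\Delta u=f(u)$ with zero Neumann data in a smooth bounded convex domain is constant. In dumbbell domains, on the other hand, Kohn and Sternberg \cite{KS} obtained nonconstant stable solutions of the Allen--Cahn equation. They minimize the energy in a small closed ball around an isolated local minimizer of the $\Gamma$-limit, and show that the minimizer lies in the open ball. We will use the same scheme.

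\subsection{Boundary reactions in the plane}

For $\Omega\subset\R^2$ and $\e>0$, consider the energy
\[
E_\e(u)=\frac12\int_\Omega|\nabla u|^2+\frac1\e\int_\dOm G(u)\,d\ell .
\]
With $f=-G'$, its critical points solve
\begin{equation}\label{pde}
\Delta u=0\quad\text{in }\Omega,\qquad \partial_\nu u=\frac1\e f(u)\quad\text{on }\dOm .
\end{equation}
A solution is \emph{stable} if $\frac1\e\int_\dOm f'(u)\xi^2\,d\ell\le\int_\Omega|\nabla\xi|^2$ for every $\xi\in C^1(\overline\Omega)$. We take $f$ bistable and balanced, so that $f(\pm1)=0$ and, for some $\alpha\in(0,1)$,
\begin{equation}\label{pot}
G\in C^{2,\alpha}([-1,1]),\quad G>0\text{ in }(-1,1),\quad G(\pm1)=0,\quad G''(\pm1)>0 .
\end{equation}
The potential need not be even. We extend it by $G(t)=\frac12G''(\pm1)(t\mp1)^2$ for $\pm t>1$. Truncating a function at the levels $\pm1$ then does not increase its energy.

In a disc all stable solutions of \eqref{pde} are constant, as shown by C\'onsul \cite{Co}. The computations of C\'onsul and Jorba \cite{CJ} indicated that this fails in a square. The first order $\Gamma$-limit, found by Alberti, Bouchitt\'e, and Seppecher \cite{ABS}, cannot decide the question, since it only counts the jumps between $-1$ and $1$ along $\dOm$. Cabr\'e, C\'onsul, and Kurzke \cite{CCK} (see also \cite{Ca}) settled it by computing the next term of the energy.

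To state their theorem, take $p\ne q$ on $\dOm$. Let $\chi^{p,q}$ equal $-1$ on the counterclockwise arc from $p$ to $q$, and $1$ on the rest of $\dOm$. The \emph{renormalized energy} is
\begin{equation}\label{W}
W_\Omega(p,q)=\frac2\pi\log\frac{|\varphi(p)-\varphi(q)|^2}{|\varphi'(p)|\,|\varphi'(q)|},
\end{equation}
where $\varphi$ maps $\Omega$ conformally onto a half-plane or a disc. The choice of $\varphi$ is irrelevant, because M\"obius maps satisfy $|T(z)-T(\zeta)|^2=|T'(z)T'(\zeta)|\,|z-\zeta|^2$. In a convex polygon, $W_\Omega(p,q)=+\infty$ when $p$ or $q$ is a vertex. A local minimizer of $W_\Omega$ is \emph{strict} if $W_\Omega$ is larger at all other nearby pairs. Every isolated local minimizer is strict.

\begin{theorem}\label{main}
Assume \eqref{pot}. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain or a convex polygon, and let $(p,q)$ be a strict local minimizer of $W_\Omega$.

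Then there is $\e_0>0$ such that, for every $\e\in(0,\e_0)$, problem \eqref{pde} has a nonconstant stable solution $u_\e$ with values in $[-1,1]$. It is a local minimizer of $E_\e$, and $u_\e\to\chi^{p,q}$ in $L^2(\dOm)$ as $\e\to0$.
\end{theorem}

For smooth domains this is the main result of \cite{CCK}, Theorem~1.4 there. That proof analyzes the Euler--Lagrange equation of the constrained minimizers. It uses a bound on the Lagrange multiplier, Poho\v{z}aev identities, covering and merging of balls, and a blow-up. The blow-up limits are identified through the layer solutions of Cabr\'e and Sol\`a-Morales \cite{CS} and a new Liouville theorem in the half-plane. Our proof uses none of these steps, and in particular it does not reprove that Liouville theorem. The equation appears only at the end, after the local minimizer has been found.

The idea is the following. The Dirichlet energy is an integral, over pairs of levels $s<t$, of an interaction between the boundary sets $\{u\le s\}$ and $\{u>t\}$. Near a jump, this interaction is bounded below in terms of the length of $\{s<u\le t\}$, and monotone transitions realize the bound. The potential term is determined by the same lengths. Both the upper and the lower bound therefore lead to one functional of the distribution of $u$, namely
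\begin{equation}\label{core}
\calE(m)=\int_{[-1,1]} G\,dm-\frac1\pi\iint_\Sigma\log m\big((s,t]\big)\,ds\,dt .
\end{equation}
Here $m$ is a finite nonnegative Borel measure on $[-1,1]$, and
\[
\Sigma=\{(s,t):-1<s<t<1\}
\]
is a triangle of area $2$. We set $\gamma=\inf_m\calE(m)$. This number cancels when the two bounds are compared, so we never need to know whether the infimum is attained.

\begin{theorem}\label{expansion}
Let $G$ and $\Omega$ be as in Theorem~\ref{main}. Then $\gamma$ is finite, and
\[
R_\e(u):=E_\e(u)-\frac4\pi\log\frac1\e-2\gamma,\qquad u\in H^1(\Omega),
\]
has the following properties as $\e\to0$ (along a sequence, in {\rm(b)} and {\rm(c)}).
\begin{enumerate}
\item[(a)] If $W_\Omega(p,q)<\infty$, there are functions $v_\e$ with $|v_\e|\le1$, $v_\e\to\chi^{p,q}$ in $L^2(\dOm)$, and $\limsup R_\e(v_\e)\le W_\Omega(p,q)$.
\item[(b)] If $|u_\e|\le1$ and $R_\e(u_\e)\le C$, then a subsequence of $(u_\e)$ converges in $L^2(\dOm)$ to $1$, to $-1$, or to some $\chi^{p,q}$.
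\item[(c)] If $u_\e\to\chi^{p,q}$ in $L^2(\dOm)$, then $\liminf R_\e(u_\e)\ge W_\Omega(p,q)$.
\end{enumerate}
\end{theorem}

For smooth domains, (a) and (c) are the expansion of \cite[Theorem~1.5]{CCK}, where the constant is defined through the layer solution rather than by \eqref{core}.

Rectangles with the jumps on the shorter sides, and regular polygons with many sides, are the examples given in \cite[Theorems~1.2 and~1.3]{CCK}. A short computation covers all convex polygons with at least four sides.

\begin{theorem}\label{polygons}
Let $\Omega$ be a convex polygon with $N\ge4$ sides. For each ordered pair $(S,S')$ of nonadjacent sides, $W_\Omega$ has a nondegenerate local minimizer in $S\times S'$. In any rectangle, the midpoints of two opposite sides form such a minimizer.

Hence, under \eqref{pot} and for small $\e$, problem \eqref{pde} has at least $N(N-3)$ nonconstant stable solutions. The same count holds in suitable smooth strictly convex domains arbitrarily close to $\Omega$.
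\end{theorem}

Several ingredients come from earlier work. The inequality for two sets in Lemma~\ref{sets} is due to Alberti, Bouchitt\'e, and Seppecher \cite{ABS}, and it is an instance of the rearrangement theorem of Garsia and Rodemich \cite{GR}; see also \cite[Lemma~4.6]{IK}. We include a direct proof. The closest precedent for our method is the work of Ignat and Kurzke \cite{IK}, who obtained by energy methods a second order expansion for the boundary vortex model with a $\sin^2$ potential. Among their tools are the same inequality and a nonlocal version of a co-area argument of Sandier \cite{Sa}. Alberti and Bellettini \cite{AB}, working with integrable kernels, expressed the energy of a monotone profile as a convex functional of its inverse, and \eqref{core} is a functional of that kind. What we add is the observation that integration over \emph{all} pairs of levels loses nothing at order one, for any potential as in \eqref{pot}, and so replaces the analysis of the equation altogether.

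\subsection{Proof of the main theorem}

We deduce Theorem~\ref{main} from Theorem~\ref{expansion}, which is proved in Sections~\ref{sec:level}--\ref{sec:lower}. This deduction is the argument of \cite{KS}, and it is also the last step in \cite{CCK}.

\begin{proof}[Proof of Theorem~\ref{main}]
Convergence of $\chi^{p',q'}$ to $\chi^{p,q}$ in $L^2(\dOm)$ forces $(p',q')\to(p,q)$. Hence there is a closed ball $\calB\subset L^2(\dOm)$, centered at $\chi^{p,q}$, which contains no constant function and satisfies
\begin{equation}\label{ball}
W_\Omega(p',q')>W_\Omega(p,q)\quad\text{whenever }\chi^{p',q'}\in\calB\text{ and }(p',q')\ne(p,q).
\end{equation}
Minimize $E_\e$ among the functions in $H^1(\Omega)$ whose trace lies in $\calB$. Truncation at $\pm1$ preserves this class, and the trace map into $L^2(\dOm)$ is compact. The direct method thus gives a minimizer $u_\e$ with $|u_\e|\le1$.

By Theorem~\ref{expansion}(a), $\limsup R_\e(u_\e)\le W_\Omega(p,q)$. By (b), every sequence $\e\to0$ has a subsequence along which $u_\e$ converges to some $\chi^{p',q'}\in\calB$. By (c), $W_\Omega(p',q')\le W_\Omega(p,q)$, and \eqref{ball} yields $(p',q')=(p,q)$. Therefore the whole family converges to $\chi^{p,q}$.

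For all small $\e$, the trace of $u_\e$ is then interior to $\calB$. So $u_\e$ is a nonconstant local minimizer of $E_\e$. For $\xi\in C^1(\overline\Omega)$, the first derivative of $t\mapsto E_\e(u_\e+t\xi)$ at $t=0$ gives the weak form of \eqref{pde}, and the second derivative gives stability. By standard regularity for the Neumann problem, $u_\e$ is a classical solution (away from the vertices, in a polygon).
\end{proof}

\subsection{Plan of the paper}
The remaining sections are:
\begin{itemize}
\item[2.] The energy in terms of level sets.
\item[3.] Monotone transitions and the upper bound.
\item[4.] Compactness and the sharp lower bound.
\item[5.] Local minimizers of the renormalized energy in convex polygons.
\end{itemize}

\section{The energy in terms of level sets}\label{sec:level}

In this section we transfer the energy to the circle and estimate the interaction of two sets.

Let $\psi$ map the unit disc $\D$ conformally onto $\Omega$. We identify $\dOm$ with $\T=\R/2\pi\mathbb Z$ through $x\mapsto\psi(e^{ix})$, write $|A|$ for the Lebesgue measure of $A$, and set
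\[
w(x)=|\psi'(e^{ix})|,\qquad d(x,y)=|e^{ix}-e^{iy}|=2\left|\sin\tfrac{x-y}2\right| .
\]
If $\Omega$ is smooth, $\psi$ extends to a diffeomorphism of the closures by the Kellogg--Warschawski theorem \cite{Po}. If $\Omega$ is a convex polygon with vertices at $a_1,\dots,a_N\in\T$ and exterior angles $\pi\beta_k$, the Schwarz--Christoffel formula \cite{Ne} reads
\begin{equation}\label{SC}
\psi'(z)=\psi'(0)\prod_{k=1}^N(1-e^{-ia_k}z)^{-\beta_k},\qquad 0<\beta_k<1,\quad\sum_{k=1}^N\beta_k=2 .
\end{equation}
In both cases $w:\T\to(0,+\infty]$ is continuous and integrable, $d\ell=w\,dx$, and \eqref{W} becomes
\begin{equation}\label{Wcircle}
W_\Omega(p,q)=\frac2\pi\log\big(d(p,q)^2\,w(p)\,w(q)\big).
\end{equation}
For functions with values in $[-1,1]$, convergence in $L^2(\dOm)$ and in $L^2(\T)$ are equivalent, since both amount to convergence in measure.

For an arc $J\subset\T$, or for $J=\T$, and for measurable $u:J\to[-1,1]$, define
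\[
F_\e(u;J)=\frac1{4\pi}\int_J\int_J\frac{|u(x)-u(y)|^2}{d(x,y)^2}\,dx\,dy+\frac1\e\int_JG(u)\,w\,dx .
\]
By Douglas's formula \cite{Do}, the first term of $F_\e(u;\T)$ equals $\frac12\int_\D|\nabla U|^2$, where $U$ is the harmonic extension of $u$. (Both are $\pi\sum_n|n||c_n|^2$, with $c_n$ the Fourier coefficients of $u$.) Conformal invariance and Dirichlet's principle now give
\begin{equation}\label{douglas}
E_\e(u)\ge F_\e(u;\T)\quad\text{for }u\in H^1(\Omega),\ |u|\le1,
\end{equation}
with equality if $u$ is harmonic. Conversely, each $u:\T\to[-1,1]$ with $F_\e(u;\T)<\infty$ is the trace of a harmonic function in $H^1(\Omega)$ with values in $[-1,1]$.

The \emph{interaction} of two disjoint measurable sets $A,B\subset\T$ is
\[
\calI(A,B)=\int_A\int_B\frac{dx\,dy}{d(x,y)^2}.
\]
If $u(x)<u(y)$, the pairs $(s,t)\in\Sigma$ with $u(x)\le s$ and $t<u(y)$ fill a triangle of area $\frac12|u(x)-u(y)|^2$. Tonelli's theorem therefore gives
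\begin{equation}\label{layer}
F_\e(u;J)=\frac1\pi\iint_\Sigma\calI\big(\{u\le s\},\{u>t\}\big)\,ds\,dt+\frac1\e\int_JG(u)\,w\,dx ,
\end{equation}
where the level sets are taken in $J$. We need the value of $\calI$ for arcs and a lower bound for arbitrary sets.

\begin{lemma}\label{arcs}
Fix $p\ne q$ in $\T$. Let $A$ and $B$ be arcs separated by two gaps of lengths $h,h'>0$, which lie within distance $\rho$ of $p$ and of $q$, respectively. Then, as $\rho\to0$,
\[
\calI(A,B)=\log\frac{d(p,q)^2}{h\,h'}+O(\rho).
\]
\end{lemma}

\begin{proof}
Write $A=(x_1,x_2)$ and $B=(x_3,x_4)$, with $x_1<x_2<x_3<x_4<x_1+2\pi$. Since $\partial_x\partial_y\log d=d^{-2}$,
\[
\calI(A,B)=\log\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_2,x_3)\,d(x_1,x_4)} .
\]
Each factor in the numerator is $d(p,q)+O(\rho)$. The denominator is $4\sin\frac h2\sin\frac{h'}2$.
\end{proof}

\begin{lemma}[\cite{ABS}]\label{sets}
Let $A$ and $B$ be disjoint measurable subsets of an arc $J$. If $\tau>0$ and $\tau\ge|J\setminus(A\cup B)|$, then
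\[
\calI(A,B)\ge\log\frac{(|A|+\tau)(|B|+\tau)}{\tau\,(|A|+|B|+\tau)} .
\]
\end{lemma}

\begin{proof}
We may take $J=(0,L)$, and we use that $d(x,y)\le|x-y|$. Let $a(y)=|A\cap(0,y)|$ and $b(y)=|B\cap(0,y)|$, so that $y\le a+b+\tau$. Since $(y-x)^{-2}$ increases with $x\in(0,y)$,
\[
\int_{A\cap(0,y)}\frac{dx}{(y-x)^2}\ge\int_0^{a}\frac{dx}{(y-x)^2}\ge\int_0^{a}\frac{dx}{(a+b+\tau-x)^2}=\frac1{b+\tau}-\frac1{a+b+\tau}.
\]
Integrate this over $y\in B$, and add the same inequality with $A$ and $B$ exchanged. As $a'$ and $b'$ are a.e.\ the indicator functions of $A$ and $B$, we get
\[
\calI(A,B)\ge\int_0^L\Big(\frac{a'}{a+\tau}+\frac{b'}{b+\tau}-\frac{a'+b'}{a+b+\tau}\Big)dy=\bigg[\log\frac{(a+\tau)(b+\tau)}{a+b+\tau}\bigg]_{y=0}^{y=L}. \qedhere
\]
\end{proof}

\section{Monotone transitions and the upper bound}\label{sec:upper}

Here we check that $\gamma$ is finite, and we turn any measure $m$ with $\calE(m)<\infty$ into a competitor. Note that \eqref{pot} provides $c>0$ with
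\begin{equation}\label{quad}
G(t)\ge c\,(1-t^2)^2\quad\text{for }|t|\le1 .
\end{equation}

\begin{lemma}\label{finite}
The number $\gamma=\inf\calE$ is finite.
\end{lemma}

\begin{proof}
The functional $\calE$ is finite at the Lebesgue measure. For the bound from below, let $\calE(m)<\infty$ and $P=\int G\,dm$; then $P>0$. By \eqref{quad}, on $[s,t]$ we have $G\ge k(s,t):=c(1-s^2)^2(1-t^2)^2$. Hence $m((s,t])\le P/k(s,t)$, and
\[
\calE(m)\ge P-\frac2\pi\log P+\frac1\pi\iint_\Sigma\log k\,ds\,dt .
\]
The last integral is finite, and $P-\frac2\pi\log P$ is bounded below on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}\,{\rm(a)}]
Fix $m$ with $\calE(m)<\infty$, and let $X(s)=m([-1,s])$ and $M=X(1)$. For $0<\xi<M$ set $g(\xi)=\min\{s\in[-1,1]:X(s)\ge\xi\}$. Then $g(\xi)\le s$ if and only if $\xi\le X(s)$, so $g$ carries the Lebesgue measure on $(0,M)$ to $m$.

Take $p<q<p+2\pi$, and put $h_p=\e/w(p)$ and $h_q=\e/w(q)$. For small $\e$ define
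\[
v_\e(p-h_p\xi)=v_\e(q+h_q\xi)=g(\xi)\quad\text{for }0<\xi<M,
\]
and $v_\e=\chi^{p,q}$ on the rest of $\T$. Clearly $v_\e\to\chi^{p,q}$ in $L^2$.

Up to its endpoints, $\{v_\e\le s\}$ is the arc from $p-h_pX(s)$ to $q+h_qX(s)$. Thus $\{v_\e\le s\}$ and $\{v_\e>t\}$ are arcs separated by gaps of lengths $h_p\,m((s,t])$ and $h_q\,m((s,t])$. These lengths are positive for a.e.\ $(s,t)\in\Sigma$, because $\calE(m)<\infty$. By Lemma~\ref{arcs},
\[
\calI\big(\{v_\e\le s\},\{v_\e>t\}\big)=\log\frac{d(p,q)^2w(p)w(q)}{\e^2}-2\log m\big((s,t]\big)+O(\e),
\]
uniformly in $(s,t)$. Also, since $w$ is continuous at $p$ and $q$,
\[
\frac1\e\int_\T G(v_\e)\,w\,dx\longrightarrow2\int_0^MG(g(\xi))\,d\xi=2\int G\,dm .
\]
Inserting these in \eqref{layer} and recalling \eqref{Wcircle}, we find
\[
F_\e(v_\e;\T)=\frac4\pi\log\frac1\e+W_\Omega(p,q)+2\calE(m)+o(1).
\]
This is the energy $E_\e$ of the harmonic extension of $v_\e$. A diagonal argument along measures with $\calE(m)\to\gamma$ finishes the proof.
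\end{proof}

\section{Compactness and the sharp lower bound}\label{sec:lower}

Parts (b) and (c) of Theorem~\ref{expansion} both follow from one estimate, which gives the cost of a transition inside an arc.

\begin{proposition}\label{one}
Let $J$ be an arc of length $L$, and let $\lambda=\inf_Jw$. Let $u_\e:J\to[-1,1]$ be measurable functions whose averages over $J$ converge to some $\mu\in(-1,1)$. Then
\[
F_\e(u_\e;J)\ge\frac2\pi\log\frac{\lambda\kappa}{\e}+\gamma-o(1),\qquad\text{where }\kappa=\frac{L(1-\mu^2)}4 .
\]
\end{proposition}

\begin{proof}
Since $2/\pi<1$, we need only consider those $\e$ for which $F_\e(u_\e;J)\le|\log\e|$. Let $\delta=1/|\log\e|$. By \eqref{quad}, the set $\{|u_\e|\le1-\delta\}$ has measure at most $C\e|\log\e|^3$, which tends to $0$. The convergence of the averages then gives
\begin{equation}\label{phases}
|\{u_\e\le-1+\delta\}|\to\frac{L(1-\mu)}2,\qquad|\{u_\e>1-\delta\}|\to\frac{L(1+\mu)}2 .
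\end{equation}

For $(s,t)\in\Sigma$ write
\[
\calI_\e=\calI\big(\{u_\e\le s\},\{u_\e>t\}\big),\qquad \tau_\e=|\{s<u_\e\le t\}|+\e^2(t-s).
\]
The second term in $\tau_\e$ only serves to keep it away from zero. By Lemma~\ref{sets},
\[
\calI_\e\ge\log\frac{|\{u_\e\le t\}|\;|\{u_\e>s\}|}{(L+2\e^2)\,\tau_\e}.
\]
Together with \eqref{phases}, this shows that $\calI_\e\ge\log(\kappa/\tau_\e)-o(1)$ uniformly on the part of $\Sigma$ where $t\ge-1+\delta$ and $s\le1-\delta$. The remaining part $\Sigma'$ consists of two right triangles with legs of length $\delta$. There we use that $\calI_\e\ge0$ and that
\[
\iint_{\Sigma'}\log\frac\kappa{\tau_\e}\,ds\,dt\le\iint_{\Sigma'}\log\frac\kappa{\e^2(t-s)}\,ds\,dt=O\Big(\delta^2\log\frac1{\e\delta}\Big)=o(1).
\]
Consequently,
\begin{equation}\label{integrated}
\iint_\Sigma\calI_\e\,ds\,dt\ge\iint_\Sigma\log\frac\kappa{\tau_\e}\,ds\,dt-o(1).
\end{equation}

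Now define a measure on $[-1,1]$ by
\[
m_\e(Y)=\frac\lambda\e\Big(|\{u_\e\in Y\}|+\e^2|Y|\Big).
\]
Then $\tau_\e=\frac\e\lambda\,m_\e((s,t])$ and $\frac1\e\int_JG(u_\e)\,w\,dx\ge\int G\,dm_\e-O(\e)$. From \eqref{layer} and \eqref{integrated} we conclude that
\[
F_\e(u_\e;J)\ge\frac2\pi\log\frac{\lambda\kappa}\e+\calE(m_\e)-o(1),
\]
and $\calE(m_\e)\ge\gamma$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}\,{\rm(b)}]
Along a subsequence, $u_\e$ converges weakly in $L^2(\T)$ to some $u$ with $|u|\le1$. Call an arc \emph{mixed} if the average of $u$ over it lies in $(-1,1)$. If there were three disjoint mixed arcs, \eqref{douglas} and Proposition~\ref{one} would give $E_\e(u_\e)\ge\frac6\pi\log\frac1\e-C$, against the hypothesis.

Hence every point of $\T$, with at most two exceptions, lies in an open arc that is not mixed. On such an arc, either $u=1$ a.e.\ or $u=-1$ a.e. It follows that $u$ is $1$, $-1$, or some $\chi^{p,q}$. The convergence is strong because $|u_\e-u|^2\le2(1-u_\e u)$, and the integral of the right-hand side tends to $0$.
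\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}\,{\rm(c)}]
By truncation we may assume $|u_\e|\le1$. We pass to a subsequence that realizes the lower limit and converges a.e.\ on $\T$. For small $r>0$, let $J_p$ and $J_q$ be the arcs of length $2r$ centered at $p$ and $q$, and let $\lambda_p$ and $\lambda_q$ be the infima of $w$ on them. Proposition~\ref{one}, with $L=2r$ and $\mu=0$, gives
\begin{equation}\label{near}
F_\e(u_\e;J_p)+F_\e(u_\e;J_q)\ge\frac2\pi\log\frac{\lambda_p\lambda_q\,r^2}{4\e^2}+2\gamma-o(1).
\end{equation}

Let $A=\{\chi^{p,q}=-1\}$ and $B=\{\chi^{p,q}=1\}$. Let $A_0$ and $B_0$ be the parts of these arcs outside $J_p\cup J_q$. The set $Z=(A_0\times B)\cup(A\times B_0)$ and its mirror image $\{(y,x):(x,y)\in Z\}$ are disjoint, and they meet neither $J_p\times J_p$ nor $J_q\times J_q$. So their contribution to $F_\e(u_\e;\T)$ has not been counted in \eqref{near}. By Fatou's lemma and Lemma~\ref{arcs}, the lower limit of this contribution is at least
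\begin{align*}
\frac2{4\pi}\iint_Z\frac{4\,dx\,dy}{d(x,y)^2}&=\frac2\pi\Big(\calI(A_0,B)+\calI(A,B_0)-\calI(A_0,B_0)\Big)\\
&=\frac2\pi\Big(2\log\frac{d(p,q)^2}{r^2}-\log\frac{d(p,q)^2}{4r^2}\Big)+O(r)\\
&=\frac2\pi\log\frac{4\,d(p,q)^2}{r^2}+O(r).
\end{align*}
Adding this to \eqref{near} and using \eqref{douglas}, we obtain
\[
\liminf_{\e\to0}R_\e(u_\e)\ge\frac2\pi\log\big(d(p,q)^2\lambda_p\lambda_q\big)+O(r).
\]
As $r\to0$, the right-hand side tends to $W_\Omega(p,q)$ by \eqref{Wcircle} and the continuity of $w$.
\end{proof}

This completes the proofs of Theorems~\ref{expansion} and~\ref{main}.

\section{Local minimizers of the renormalized energy in convex polygons}

This last section is not needed for the main theorem. We show that, in a convex polygon, every critical point of $W_\Omega$ is a nondegenerate local minimizer. The use of the blow-up of $W_\Omega$ at the vertices, and the smoothing by level curves of $\psi$, follow \cite[Section~7]{CCK}.

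\begin{proof}[Proof of Theorem~\ref{polygons}]
By \eqref{SC} and \eqref{Wcircle}, up to an additive constant,
\[
\frac\pi2W_\Omega(p,q)=2\log d(p,q)-\sum_{k=1}^N\beta_k\big(\log d(p,a_k)+\log d(q,a_k)\big).
\]
Let $(p,q)$ be a critical point. Definiteness of the Hessian at a critical point does not depend on the coordinates, so we may choose $\psi$ for which $p$ and $q$ are antipodal in $\T$. Then $d(p,q)=2$, $d(p,a_k)=2\sin\theta_k$, and $d(q,a_k)=2\cos\theta_k$, with $0<\theta_k<\pi/2$. Since $\partial_x^2\log d=-d^{-2}$ and $\sum\beta_k=2$, the second derivative of $\frac\pi2W_\Omega$ in the direction $(\xi,\eta)$ is
\[
\frac14\sum_{k=1}^N\beta_k\Big(\frac{\xi^2}{\sin^2\theta_k}+\frac{\eta^2}{\cos^2\theta_k}-(\xi-\eta)^2\Big)=\frac14\sum_{k=1}^N\beta_k\big(\xi\cot\theta_k+\eta\tan\theta_k\big)^2 .
\]
At most two vertices share the same value of $\theta_k$. So the $\theta_k$ are not all equal, and this quadratic form is positive definite.

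It remains to find critical points. If the closed sides $S$ and $S'$ are disjoint, then $W_\Omega\to+\infty$ at the boundary of $S\times S'$, and $W_\Omega$ attains a minimum inside. In a rectangle, the reflection in the line through two opposite midpoints preserves $W_\Omega$ and reverses both sides. Hence that pair of midpoints is critical.

There are $N(N-3)$ ordered pairs of nonadjacent sides. The solutions given by Theorem~\ref{main} for these pairs have different limits, and thus they are different for small $\e$.

Finally, let $\Omega_r=\psi(r\D)$ with $r<1$. This domain is smooth, and its boundary has positive curvature because, by \eqref{SC},
\[
\operatorname{Re}\Big(1+\frac{z\psi''(z)}{\psi'(z)}\Big)=\sum_{k=1}^N\frac{\beta_k}2\,\frac{1-|z|^2}{|e^{ia_k}-z|^2}>0\quad\text{in }\D .
\]
Its weight $r|\psi'(re^{ix})|$ converges to $w$ in $C^2$, locally away from the points $a_k$, as $r\to1$. The nondegenerate local minimizers of $W_\Omega$ therefore persist for $W_{\Omega_r}$ when $r$ is close to $1$, and Theorem~\ref{main} applies in $\Omega_r$.
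\end{proof}

\end{document}
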